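# Sharp divisibility of character values of GL(n,q) and the finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah and Spallone proved that, for a fixed matrix $h$ and a fixed $d$ coprime to $q$, almost every irreducible character of $\mathrm{GL}_n(q)$ has a value divisible by $d$ at $h\oplus I$. We show that $h$ need not be fixed: it is necessary and sufficient that the size $m$ of the identity block tend to infinity. The proportion of exceptional characters is $q^{-m+O(\log^2m)}$, uniformly in $n$ and simultaneously for all $h$, and the error term is best possible. The main tool is a hook-length divisibility theorem for character values. We also treat the other classical groups, growing moduli, arbitrary columns of the character table, and moduli not coprime to $q$.

## 1. Introduction

Let $q$ be a power of a prime $p$, and put
$$G_n=\mathrm{GL}_n(q),\qquad \phi_m=\phi_m(q)=\prod_{i=1}^m(q^i-1).$$
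The symbols $\mathbb P$ and $\mathbb E$ refer to a uniformly random irreducible character $\chi$. Divisibility is taken in the ring $\overline{\mathbb Z}$ of algebraic integers.

### Previous results

Shah and Spallone [SS] proved that if $q$, $d$ and $h\in G_{n_0}$ are fixed and $\gcd(d,q)=1$, then
$$\mathbb P\big(d\mid\chi(h\oplus I_{n-n_0})\big)\to1\qquad(n\to\infty).$$
They give no rate. They also showed that $\mathbb P(d\mid\chi(1))\le 1/q$ when $p\mid d$. Ray [R] treats the variant for orthogonal characters of $G_n$, with $h$ fixed and $d$ a power of $2$. Analogues for symmetric and Coxeter groups are in [GPS] and [GJ].

Gallagher, Larsen and Miller [GLM], and Larsen and Miller [LM], proved that almost all character values vanish in large rank when the element or class is also random. Those averages do not control a specified column. For specified columns, [SS] is the strongest earlier result I know.

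### New results

For $2\le m\le n$ define
$$\varepsilon_-(n,m)=\max_{h\in G_{n-m}}\mathbb P\big(d\nmid\chi(h\oplus I_m)\big),$$
$$\varepsilon_+(n,m)=\mathbb P\big(d\nmid\chi(h\oplus I_m)\text{ for some }h\in G_{n-m}\big).$$

**Theorem 1.** *Let $d>1$ be coprime to $q$. There are $c,C>0$, depending only on $q$ and $d$, such that for all $2\le m\le n$,*
$$c\,q^{-m}\le\varepsilon_-(n,m)\le\varepsilon_+(n,m)\le q^{-m}\exp(C\log^2m).$$
*For infinitely many $m$ we have $\varepsilon_-(n,m)\ge q^{-m}\exp(c\log^2m)$ for all $n\ge m+C$. Moreover $\varepsilon_+(n,m)\le C_d(2/3)^m$, with $C_d$ independent of $q$.*

Thus the conclusion of [SS] holds for every choice of $h\in G_{n_0}$, with $n_0$ varying, **if and only if $n-n_0\to\infty$**. In the original setting of fixed $n_0$, the bound on the number of exceptional characters improves from $o(q^n)$ to $\exp(O(\log^2n))$.

Theorem 1 comes from a statement about individual characters. Let $\chi_\lambda$ be the character with Green label $\lambda$, and let $H_\nu$ be the hook product of a label $\nu$ (see §2).

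**Theorem 2.** *Let $\chi_\lambda\in\operatorname{Irr}(G_n)$ and $m\le n$. Put*
$$L_m(\lambda)=\operatorname{lcm}\{H_\nu:\nu\subseteq\lambda,\ \|\nu\|\le m\}.$$
*Then $D_m(\lambda)=\phi_m/L_m(\lambda)$ is an integer that divides $\chi_\lambda(h\oplus I_m)$ for every $h\in G_{n-m}$. For $m\ge2$ and every prime $\ell\ne p$,*
$$\mathbb E\log_qL_m(\lambda)\ll m,\qquad \mathbb E\,v_\ell(L_m(\lambda))\ll_{q,\ell}\log m,$$
*where the first implied constant is absolute.*

So the modulus can grow. By Markov's inequality, for almost every $\chi$ as $m\to\infty$, the values $\chi(h\oplus I_m)$ have a common integer divisor that is prime to $p$, has size $\phi_m^{1-o(1)}$, and has $\ell$-adic valuation $(1-o(1))v_\ell(\phi_m)$. The case $m=n$ shows that these main terms are optimal.

The next theorem covers the other classical groups. Here $\mathrm{SO}$ denotes the rational points of the connected algebraic group, also in characteristic $2$.

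**Theorem 3.** *Let $d$ be coprime to $q$. Let $G$ be $\mathrm{GU}_n(q)$, $\mathrm{Sp}_{2n}(q)$, $\mathrm{SO}^\pm_{2n}(q)$, or (for odd $q$) $\mathrm{SO}_{2n+1}(q)$. Let $W$ be a nondegenerate subspace of the natural module, of dimension at least $m\ge1$ in the unitary case and at least $2m$ otherwise. Then*
$$\mathbb P\big(d\nmid\chi(g)\text{ for some }g\in G\text{ fixing }W\text{ pointwise}\big)\le q^{-m}\exp(C\sqrt m),$$
*where $C$ depends only on $q$ and $d$.*

The factor $q^{-m}$ is optimal, as the trivial character shows when $m=n$. I do not claim that $\sqrt m$ is optimal.

Finally we consider arbitrary $g\in G_n$. Put
$$s(g)=n-\max_{z\in\mathbb F_q^\times}\dim\ker(g-z)^n,\qquad r(g)=\max_{z\in\mathbb F_q^\times}\dim\ker(g-z).$$

**Theorem 4.** *Let $n\ge2$ and $g\in G_n$. The implied constants in* (a) *and* (b) *are absolute.*

(a) *If $s(g)\ge1$, then $\mathbb P(\chi(g)\ne0)\ll s(g)^{-1/160}$.*

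(b) *If $\gcd(d,q)=1$ and $r(g)\ge1$, then $\mathbb P(d\nmid\chi(g))\ll d\log n/r(g)$.*

(c) *Fix coprime $q,d$ and $\epsilon>0$. In all but $\exp(O(\log^2n))$ columns of the character table of $G_n$, a proportion at least $1-\epsilon$ of the entries is divisible by $d$.*

(d) *Fix $q,d$ with $p\mid d$. For any sequence $g_n\in G_n$, we have $\mathbb P(d\mid\chi(g_n))\to1$ if and only if $s(g_n)\to\infty$.*

Part (d) is a complete criterion in the non-coprime case. Part (c) bounds the number of exceptional columns in the coprime case but does not classify them.

## 2. Preliminaries

Let $\mathcal F$ be the set of monic irreducible polynomials over $\mathbb F_q$ other than $x$, and write $n_f=\deg f$. At most $q^i/i$ of them have degree $i$.

A *label* is a finitely supported function $\lambda$ from $\mathcal F$ to partitions. Its size is $\|\lambda\|=\sum_f n_f|\lambda(f)|$. We write $\nu\subseteq\lambda$ if $\nu(f)\subseteq\lambda(f)$ for all $f$, and put
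$$H_\lambda=\prod_f\prod_{c\in\lambda(f)}\big(q^{n_f\operatorname{hook}(c)}-1\big).$$
Let $\pi(a)$ be the number of partitions of $a$. The series $\Pi(z)=\sum_a\pi(a)z^a$ converges for $|z|<1$.

We use the following standard facts [G], [M2, Ch. IV], [Z].

**(G1)** The irreducible characters of $G_n$ are the $\chi_\lambda$ with $\|\lambda\|=n$. The degree $\chi_\lambda(1)$ is a power of $q$ times $\phi_n/H_\lambda$. In particular $H_\lambda\mid\phi_n$. The label of the trivial character is supported on one linear polynomial.

**(G2)** Parabolic induction is given by
$$(\alpha\circ\beta)(g)=\sum_W\alpha(g_W)\,\beta(g_{V/W}),$$
summed over the $g$-stable subspaces $W\subseteq V=\mathbb F_q^n$ of the appropriate dimension. It corresponds to multiplication under the map $\chi_\lambda\mapsto\prod_fs_{\lambda(f)}(X_f)$ to products of Schur functions. Hence $\chi_\nu\circ\chi_\mu=\chi_{\nu\cup\mu}$ when the supports are disjoint, and every constituent $\chi_\lambda$ of $\chi_\nu\circ\chi_\mu$ satisfies $\nu\subseteq\lambda$.

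**(G3)** Let $\sigma_f$ be the cuspidal character of $G_{n_f}$ whose label is a single cell at $f$. Then $\sigma_f(g)=0$ unless $g$ is *primary*, meaning that its characteristic polynomial is a power of an irreducible polynomial. If $g$ has a single eigenvalue $z\in\mathbb F_q$ and $r$ Jordan blocks, then $\sigma_f(g)$ is $\phi_{r-1}$ times a root of unity. That root is $\pm1$ if $z=1$.

We also have $q^n/2\le|\operatorname{Irr}(G_n)|\le q^n$ [FG]. Therefore, for $S\subseteq\mathcal F$ and any label $\mu$ supported on $S$,
$$\mathbb P(\lambda|_S=\mu)\le2q^{-\|\mu\|}.\tag{1}$$

For $K\ge1$, call a character *$K$-rough* if it equals $\sigma_{f_1}\circ\dots\circ\sigma_{f_j}$ with distinct $f_i$ of degrees greater than $K$. Such characters are irreducible by (G2).

**Lemma 5.** *For fixed $q,K$ and all large $N$, the group $G_N$ has $\gg_{q,K}q^N$ characters that are $K$-rough.*

*Proof.* Their generating function is
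$$\frac{1-qz^2}{1-qz}\prod_{\deg f\le K}(1+z^{\deg f})^{-1},$$
where the product includes $f=x$. Its only pole in $|z|<1$ is a simple pole at $1/q$. ∎

## 3. Proof of Theorem 2

We decompose repeatedly under abelian unipotent radicals. This is the device behind Bernstein–Zelevinsky derivatives (see [Z]). Here we use it to follow the trace of one element.

Write $D_k=D_k(\lambda)$. By (G1), $D_k$ is an integer, and
$$D_k=\gcd\{\phi_k/H_\nu:\nu\subseteq\lambda,\ \|\nu\|\le k\}.$$
Consequently
$$D_k\mid(\phi_k/\phi_j)D_j\qquad(j\le k).\tag{2}$$

Let $M$ afford $\chi_\lambda$, and let $g=h\oplus I_m$. Call a decomposition $V=W\oplus V'$ *admissible* if $g$ fixes $W$ pointwise and stabilizes $V'$. Let $\mathrm{GL}(W)$ act trivially on $V'$, so that it commutes with $g$. Let
$$U(W)=1+\operatorname{Hom}(V',W)$$
be the unipotent radical of the stabilizer of $W$.

**Claim.** *Let $V=W\oplus V'$ be admissible, with $\dim W=k$. If a subspace $N\subseteq M$ is stable under $g$, $\mathrm{GL}(W)$ and $U(W)$, then $D_k\mid\operatorname{tr}(g|N)$.*

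We use induction on $k$. The case $k=0$ holds because $D_0=1$.

Fix a nontrivial additive character $\eta$ of $\mathbb F_q$. For $A\in\operatorname{Hom}(W,V')$, let $N_A$ be the subspace of $N$ on which every $1+X\in U(W)$ acts by $\eta(\operatorname{tr}XA)$. Then
$$N=\bigoplus_AN_A,\qquad gN_A=N_{gA},\qquad bN_A=N_{Ab^{-1}}\quad(b\in\mathrm{GL}(W)).$$
Hence
$$\operatorname{tr}(g|N)=\sum_{A:\ gA=A}\operatorname{tr}(g|N_A).$$
The index set is stable under $\mathrm{GL}(W)$, and the summand is constant on orbits. We show that each orbit contributes a multiple of $D_k$.

*The orbit $A=0$.* Each eigenspace of $g$ on $N_0$ is a $\mathrm{GL}(W)$-submodule of $M^{U(W)}$. By Frobenius reciprocity and (G2), its constituents $\chi_\nu$ satisfy $\nu\subseteq\lambda$ and $\|\nu\|=k$. By (G1), its dimension is divisible by $D_k$. So $D_k\mid\operatorname{tr}(g|N_0)$.

*An orbit with $A\ne0$.* Put $W_1=\ker A$ and $j=\dim W_1<k$. The orbit consists of all surjections $W\to\operatorname{im}A$, so its size is
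$$\prod_{i=0}^{k-j-1}(q^k-q^i),\quad\text{a multiple of }\phi_k/\phi_j.\tag{3}$$
Choose a complement $W_2$ to $W_1$ in $W$. The decomposition $V=W_1\oplus(W_2\oplus V')$ is admissible.

The groups $\mathrm{GL}(W_1)$ and $1+\operatorname{Hom}(W_2,W_1)$ lie in $\mathrm{GL}(W)$ and fix $A$, so they stabilize $N_A$. The group $1+\operatorname{Hom}(V',W_1)$ lies in $U(W)$, so it also stabilizes $N_A$. Thus $N_A$ is stable under $g$, $\mathrm{GL}(W_1)$ and $U(W_1)$. By induction, $D_j\mid\operatorname{tr}(g|N_A)$. Now (2) and (3) prove the Claim.

Taking $N=M$ and $k=m$ gives $D_m\mid\chi_\lambda(h\oplus I_m)$. In this case every nonzero orbit has size divisible by $q^m-1$. So we also obtain the congruence
$$\chi(h\oplus I_m)\equiv\sum_{\|\nu\|=m,\ \|\mu\|=n-m}\langle\chi,\chi_\nu\circ\chi_\mu\rangle\,\chi_\nu(1)\chi_\mu(h)\pmod{q^m-1},\tag{4}$$
whose right side is the trace of $g$ on $M^{U(W)}$.

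It remains to estimate $L_m(\lambda)$. By (G1) over $\mathbb F_{q^{n_f}}$, the factor of $H_\nu$ belonging to $f$ divides $\phi_{|\nu(f)|}(q^{n_f})$. Therefore
$$L_m(\lambda)\ \Big|\ \prod_{n_f\le m}\phi_{|\lambda(f)|}(q^{n_f}).$$
By (1),
$$\sum_{n_f=i}\mathbb E|\lambda(f)|^2\le\frac{2q^i}{i}\sum_{a\ge1}a^2\pi(a)q^{-ia}\ll\frac1i.$$
Since $\log_q\phi_a(q^i)\le ia^2$, we get $\mathbb E\log_qL_m\ll m$.

Lifting the exponent gives $v_\ell(q^t-1)\le v_\ell(t)+O_{q,\ell}(1)$. Hence $v_\ell(\phi_a(q^i))\ll_{q,\ell}a(1+v_\ell(i))$, and
$$\mathbb E\,v_\ell(L_m)\ll_{q,\ell}\sum_{i\le m}\frac{1+v_\ell(i)}i\ll\log m.\qquad∎$$

## 4. Proof of Theorem 1

Fix a prime $\ell\mid d$. Put $a=v_\ell(d)$, and let $e<\ell$ be the order of $q$ modulo $\ell$. Call a label $\nu$ *exceptional* if $\|\nu\|\le m$ and $v_\ell(\phi_m/H_\nu)<a$.

By Theorem 2, the label of every character counted by $\varepsilon_+$ contains an exceptional label for some $\ell\mid d$. So it suffices to treat one $\ell$.

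### 4.1. Exceptional labels

Let $w_t(\kappa)$ be the number of cells of a partition $\kappa$ whose hook length is divisible by $t$. We recall from [JK, §2.7] that the $t$-core of $\kappa$ is obtained by removing $w_t(\kappa)$ rim hooks of length $t$. Also, removing a rim hook of length divisible by $t$ does not change the $t$-core.

For $E\ge1$, write $(E,n_f)$ for the greatest common divisor, and put
$$b_E(f)=n_f|\nu(f)|-E\,w_{E/(E,n_f)}(\nu(f)).$$
Since $w_t(\kappa)\le|\kappa|/t$,
$$b_E(f)\ge\big(n_f-(E,n_f)\big)|\nu(f)|\ge0.\tag{5}$$
For $\|\nu\|\le m$, factorization into cyclotomic polynomials gives
$$\frac{\phi_m}{H_\nu}=\prod_E\Phi_E(q)^{\delta_E},\qquad\delta_E=\left\lfloor\frac{m-\|\nu\|+\sum_fb_E(f)}E\right\rfloor\ge0.\tag{6}$$
We have $\ell\mid\Phi_E(q)$ exactly when $E=e\ell^i$ with $i\ge0$. This includes $\ell=2$.

The next lemma uses towers of cores, as in Macdonald [M1].

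**Lemma 6.** *An exceptional label $\nu$ satisfies $\|\nu\|>m-a\ell$ and is supported on $S=\{f:n_f\le2a\ell\}$. Each $\nu(f)$ has at most $R$ diagonal cells, for an integer $R=O_d(\log m)$.*

*Proof.* By (6), each $\delta_{e\ell^i}$ is less than $a$. Thus
$$m-\|\nu\|+\sum_fb_{e\ell^i}(f)<ae\ell^i\qquad(i\ge0).\tag{7}$$
Taking $i=0$ gives $\|\nu\|>m-ae$. If $n_f\nmid e$, then (5) gives $b_e(f)\ge n_f|\nu(f)|/2$, so $n_f|\nu(f)|<2ae$. This proves the assertion about the support, and the bound on diagonal cells for these $f$.

Now suppose $n_f\mid e$. Put $t=e/n_f$, and let $\kappa_i$ be the $t\ell^i$-core of $\nu(f)$. Then $b_{e\ell^i}(f)=n_f|\kappa_i|$, so (7) gives $|\kappa_i|<at\ell^i$. Hence $\kappa_i$ is obtained from $\kappa_{i+1}$ by removing fewer than $a\ell$ rim hooks of length $t\ell^i$.

A rim hook contains at most one diagonal cell. Moreover $|\kappa_0|<ae$, and $\kappa_i=\nu(f)$ once $\ell^i>m$. So $\nu(f)$ has at most $ae+a\ell(1+\log_\ell m)$ diagonal cells. ∎

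### 4.2. Upper bounds

A partition $\kappa$ with at most $R$ diagonal cells is determined by its first $R$ rows and first $R$ columns. So there are at most
$$(m+1)^{2R|S|}=\exp\big(O_{q,d}(\log^2m)\big)$$
exceptional labels.

For such a $\kappa$, a partition $\rho\supseteq\kappa$ is determined by three pieces of data:

- the number of cells of $\rho/\kappa$ in each of the first $R$ rows;
- the number of remaining cells of $\rho/\kappa$ in each of the first $R$ columns;
- the partition formed by the cells $(i,j)$ of $\rho$ with $i,j>R$.

These account for each cell of $\rho/\kappa$ exactly once. Hence, for $0<z\le1/2$,
$$\sum_{\rho\supseteq\kappa}z^{|\rho|}\le z^{|\kappa|}(1-z)^{-2R}\Pi(z)\le z^{|\kappa|}4^R\Pi(1/2).$$
By (1) and Lemma 6, each exceptional $\nu$ satisfies
$$\mathbb P(\lambda\supseteq\nu)\le2q^{-\|\nu\|}\big(4^R\Pi(1/2)\big)^{|S|}\le q^{-m}m^{O_{q,d}(1)}.$$
Summing over $\nu$ and $\ell$ gives $\varepsilon_+\le q^{-m}\exp(C\log^2m)$.

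For uniformity in $q$, let $X=\|\lambda|_S\|$. If $\lambda$ contains an exceptional label, then $X>m-a\ell$. Since $\log\Pi(z)\ll z$ on $[0,3/4]$, inequality (1) gives
$$\mathbb E(3/2)^X\le2\prod_{f\in S}\Pi\Big(\big(\tfrac3{2q}\big)^{n_f}\Big)\le2\exp\Big(O\Big(\sum_{i\le2a\ell}(3/2)^i\Big)\Big)\ll_d1.$$
Markov's inequality gives $\varepsilon_+\ll_d(2/3)^m$.

### 4.3. Lower bounds

**Lemma 7.** *Suppose $e\mid m$. Let $\nu$ be a label of size $m$, supported on polynomials of degree at most $e$. Let $\theta\in\operatorname{Irr}(G_{n-m})$ be $e$-rough, and let $J\in G_{n-m}$ be a single unipotent Jordan block. Then $\chi=\chi_\nu\circ\theta$ is irreducible, and*
$$\chi(J\oplus I_m)\equiv\pm\chi_\nu(1)\pmod\ell.$$

*Proof.* Irreducibility follows from (G2). Since $\ell\mid q^m-1$, we may use (4) modulo $\ell$. Consider a term $(\nu',\mu)$ with nonzero multiplicity and $\ell\nmid\chi_{\nu'}(1)$.

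For $\nu'$ we have $\delta_e=0$. The sum $\sum_fb_e(f)$ is a multiple of $e$, because $e\mid m$. It is therefore zero. By (5), $\nu'$ is supported on polynomials of degree dividing $e$.

Since $\nu'$ is contained in the label of $\chi$, we get $\nu'\subseteq\nu$, and so $\nu'=\nu$. By (G2), $\chi_\mu=\theta$ and the multiplicity is $1$.

Finally, $J$ has exactly one stable subspace of each dimension. So (G2) and (G3) give $\theta(J)=\pm1$. ∎

Let $N_0$ be a threshold for Lemma 5 with $K=e$. Given $m$, let $m'$ be the least multiple of $e$ with $m'\ge m$.

If $n\ge m'+N_0$, apply Lemma 7 with $m'$ in place of $m$ and $\chi_\nu$ trivial. This gives $\gg q^{n-m'}$ characters whose value at $(J\oplus I_{m'-m})\oplus I_m$ is not divisible by $\ell$. If $n<m'+N_0$, the trivial character alone has probability at least $q^{-n}\gg q^{-m}$. In both cases $\varepsilon_-\gg q^{-m}$.

Now take $u=1+\ell+\dots+\ell^t$ and $m=eu$. Let $\nu$ be supported on a fixed $f$ of degree $e$, with $\nu(f)=\kappa\vdash u$. Then
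$$\sum_{i\ge0}\delta_{e\ell^i}=\sum_{i\ge0}\big(\lfloor u/\ell^i\rfloor-w_{\ell^i}(\kappa)\big).$$
By the hook formula, this is the $\ell$-adic valuation of the degree of the character of $S_u$ indexed by $\kappa$. So $\ell\nmid\chi_\nu(1)$ whenever that degree is prime to $\ell$.

Macdonald [M1] showed that if $u$ has base-$\ell$ digits $u_i$, then the number of such $\kappa$ is $\prod_i[z^{u_i}]\Pi(z)^{\ell^i}$. For our $u$ this equals $\ell^{t(t+1)/2}$. Lemmas 5 and 7 now give
$$\varepsilon_-(n,m)\gg q^{-m}\ell^{t(t+1)/2}\qquad(n\ge m+N_0).$$
Since $t\asymp\log m$, Theorem 1 follows. ∎

## 5. Proof of Theorem 3

### 5.1. A congruence for Lusztig restriction

Let $\mathbf G$ be a connected reductive group with Frobenius map $F$, and let $\mathbf L$ be an $F$-stable Levi complement of a parabolic subgroup. Lusztig restriction ${}^*R^{\mathbf G}_{\mathbf L}$ takes virtual characters to virtual characters.

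Let $g=su$ be the Jordan decomposition of $g\in\mathbf L^F$. For a class function $\psi$ on $\mathbf G^F$, put $\psi^s(y)=\psi(sy)$ on $C^\circ_{\mathbf G}(s)^F$. The character formula [DM, Prop. 12.2] gives
$$({}^*R^{\mathbf G}_{\mathbf L}\psi)(su)=\big({}^*R^{C^\circ_{\mathbf G}(s)}_{C^\circ_{\mathbf L}(s)}\psi^s\big)(u).\tag{8}$$
In particular, the left side equals $\psi(su)$ if $C^\circ_{\mathbf G}(s)\subseteq\mathbf L$. Applying (8) at $\ell$-elements is a standard idea in block theory. We use it to obtain a congruence modulo a prime power.

**Lemma 8.** *Let $\ell\ne p$ be prime and $g=su\in\mathbf L^F$. Suppose that $x\in C^\circ_{\mathbf L}(s)^F$ has order $\ell^{a+2}$, commutes with $u$, and satisfies $C^\circ_{\mathbf G}(x^{\ell^a})\subseteq\mathbf L$. Then every virtual character $\psi$ of $\mathbf G^F$ satisfies*
$$\psi(g)\equiv({}^*R^{\mathbf G}_{\mathbf L}\psi)(g)\pmod{\ell^a}.$$

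*Proof.* Put $\mathbf H=C^\circ_{\mathbf G}(s)$ and $\mathbf K=C^\circ_{\mathbf L}(s)$. Since $s$ is central in $\mathbf H$, the function $\psi^s$ is a $\overline{\mathbb Z}$-linear combination of characters. So the same is true of
$$\Delta=\psi^s|_{\mathbf K^F}-{}^*R^{\mathbf H}_{\mathbf K}\psi^s.$$
By (8), we must show that $\ell^a\mid\Delta(u)$.

Let $T=\langle x\rangle$ and $T_0=\langle x^{\ell^a}\rangle$. If $t\in T\setminus T_0$, then $x^{\ell^a}$ is a power of $t$. Hence $C^\circ_{\mathbf H}(t)\subseteq(\mathbf H\cap\mathbf L)^\circ=\mathbf K$. Applying (8) in $\mathbf H$ gives $\Delta(tu)=0$.

Restricting to the abelian group $T\times\langle u\rangle$, write
$$\Delta(tu)=\sum_{\eta\in\operatorname{Irr}(T)}c_\eta\,\eta(t),\qquad c_\eta\in\overline{\mathbb Z}.$$
The left side vanishes off $T_0$, so $c_\eta$ depends only on $\eta|_{T_0}$. Therefore $\Delta(u)=\sum_\eta c_\eta$ is divisible by $|T:T_0|=\ell^a$. ∎

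### 5.2. Exceptional characters have many eigenvalues in a fixed set

Let $G=\mathbf G^F$ be as in Theorem 3. By a union bound we may assume $d=\ell^a$, and by enlarging $C$ we may assume $m$ is large. Implied constants depend only on $q$ and $d$.

Choose $K$ with $\ell^{a+2}\mid q^K-1$. Let $Y=Y^+\oplus Y^-$ be a hyperbolic space of the relevant type, with $Y^\pm$ totally singular of dimension $K$. Identify $Y^+$ with the degree $K$ extension of the field of scalars. Let $x$ act on $Y^+$ by a primitive $\ell^{a+2}$-th root of unity, and on $Y^-$ so as to preserve the form.

All eigenvalues of $x^{\ell^a}$ have order $\ell^2$, so none is $\pm1$. The centralizer $\mathbf M$ of $x^{\ell^a}$ in the algebraic isometry group of $Y$ is therefore a product of general linear groups. Its rank $b$ is $2K$ in the unitary case and $K$ otherwise.

The Witt index of $W$ is at least $\frac12\dim W-1$. So $W$ contains pairwise orthogonal copies $Y_1,\dots,Y_k$ of $Y$, with $kb\ge m-O(1)$. Let $x_i$ and $\mathbf M_i$ be the corresponding copies of $x$ and $\mathbf M$, acting trivially on $Y_i^\perp$. Put $V_i=(Y_1+\dots+Y_i)^\perp$ and
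$$\mathbf L_i=\mathbf M_1\times\dots\times\mathbf M_i\times\mathbf G(V_i),\qquad\mathbf L_0=\mathbf G,$$
where $\mathbf G(V_i)$ is the connected isometry group. Then $\mathbf L_i=C^\circ_{\mathbf L_{i-1}}(x_i^{\ell^a})$ is an $F$-stable Levi subgroup of $\mathbf L_{i-1}$.

Let $g=su$ fix $W$ pointwise. Then $g\in\mathbf L_k^F$. The connected group $\mathbf M_i$ centralizes $g$, so $x_i$ lies in $C^\circ_{\mathbf L_i}(s)^F$ and commutes with $u$. Applying Lemma 8 successively gives
$$\chi(g)\equiv\big({}^*R^{\mathbf L_{k-1}}_{\mathbf L_k}\cdots{}^*R^{\mathbf L_0}_{\mathbf L_1}\chi\big)(g)\pmod{\ell^a}.$$
So if $\ell^a\nmid\chi(g)$ for some such $g$, this iterated restriction of $\chi$ is nonzero.

Lusztig induction is adjoint to Lusztig restriction and preserves Lusztig series [GM, §3.3]. Hence such a $\chi$ lies in a series $\mathcal E(G,z)$ with $z$ a rational semisimple element of the dual Levi subgroup
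$$\mathbf L_k^*=\mathbf M_1^*\times\dots\times\mathbf M_k^*\times\mathbf G(V_k)^*\subseteq\mathbf G^*.$$

The dual group $\mathbf G^*$ is again classical. Write the eigenvalues of $z$ as $z_1,\dots,z_n$ in the unitary case. In the other cases write them as $z_1^{\pm1},\dots,z_n^{\pm1}$, omitting one eigenvalue $1$ in odd dimension.

Let $\Omega\subseteq\overline{\mathbb F}_q^\times$ be the set of $2|\mathbf M^F|$-th roots of unity. It contains $\pm1$ and has size $O(1)$. The component of $z$ in each $\mathbf M_i^*$ has order dividing $|\mathbf M^F|$. Thus
$$j(z):=\#\{i:z_i\in\Omega\}\ge kb\ge m-O(1).\tag{9}$$

### 5.3. Counting

We use the following standard facts; see [DM, Ch. 13], [GM, Chs. 2 and 4], and, for the first, [LM, §5].

- At most four semisimple classes of $G^*$ have a given multiset of eigenvalues, and $C_{\mathbf G^*}(z)$ has at most two components.
- By Jordan decomposition, $|\mathcal E(G,z)|$ is therefore at most twice the number of unipotent characters of $C^\circ_{\mathbf G^*}(z)^F$.
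- This group has one factor for each orbit of eigenvalues. Orbits are taken under $\zeta\mapsto\zeta^{-q}$ in the unitary case, and under $\zeta\mapsto\zeta^q$ and $\zeta\mapsto\zeta^{-1}$ otherwise.
- In the nonunitary cases, the eigenvalues $\pm1$ give symplectic or orthogonal factors. By the parametrization by symbols, such a factor of rank $r\ge1$ has $\exp(O(\sqrt r))$ unipotent characters.
- Every other factor is general linear or unitary, and its unipotent characters are indexed by the partitions of the multiplicity of the eigenvalue.

Fix $j\ge1$ and count the characters with $j(z)=j$. Since $|\Omega|=O(1)$, there are $\exp(O(\sqrt j))$ choices for the multiplicities in $\Omega$ and for unipotent characters of the corresponding factors.

The remaining data form a partition-valued function on $\overline{\mathbb F}_q^\times\setminus\Omega$ that is constant on orbits. In the unitary case, such functions index distinct conjugacy classes of $\mathrm{GU}_{n-j}(q)$. In the other cases, the map $\zeta\mapsto\zeta+\zeta^{-1}-2$ turns them injectively into labels of size $n-j$.

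By [FG], a group of rank $N$ in any of these families has $\asymp q^N$ conjugacy classes. So there are $O(q^{n-j})$ such functions, while $|\operatorname{Irr}(G)|\gg q^n$. By (9), the probability in Theorem 3 is at most
$$\sum_{j\ge m-O(1)}q^{-j}\exp(O(\sqrt j))\le q^{-m}\exp(C\sqrt m).\qquad∎$$

## 6. Proof of Theorem 4

### 6.1. Two estimates for polynomials

In this section $B$ denotes a squarefree product of members of $\mathcal F$. The following estimates are of a well-known kind. The first is Erdős's multiplication-table argument; compare [EFG] for permutations. We include proofs for completeness.

**Lemma 9.** *The following hold with absolute implied constants.*

(i) *For $1\le k\le N/2$, the number of $B$ of degree $N$ having a divisor of degree $k$ is $\ll q^Nk^{-1/40}$.*

(ii) *For $t\ge2$ and $1\le k\le N$, the number of $B$ of degree $N$ whose irreducible factors of degree greater than $k$ all have degree divisible by $t$ is $\ll q^N(k/N)^{1/2}$.*

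*Proof.* For weights $y_i\in[0,2]$, put $A_N=q^{-N}\sum_{\deg B=N}\prod_{f\mid B}y_{n_f}$. Since $\deg B=\sum_{f\mid B}n_f$,
$$NA_N\le\sum_{i=1}^Ny_iA_{N-i}\le2\prod_{n_f\le N}(1+y_{n_f}q^{-n_f})\le2\exp\Big(\sum_{i\le N}\frac{y_i}i\Big).$$
Hence
$$A_N\ll\exp\Big(\sum_{i\le N}\frac{y_i-1}i\Big).\tag{10}$$

For (ii), take $y_i=0$ when $i>k$ and $t\nmid i$, and $y_i=1$ otherwise.

For (i), let $\omega(B)$ count the irreducible factors of $B$ of degree at most $k$. Taking $y_i=y$ for $i\le k$ and $y_i=1$ otherwise, (10) gives
$$\sum_{\deg B=N'}y^{\omega(B)}\ll q^{N'}k^{y-1}\qquad(N'\ge k).$$
With $y=1.4$, the number of $B$ of degree $N$ with $\omega(B)>1.4\log k$ is $\ll q^Nk^{0.4-1.4\log1.4}$. With $y=1/2$, the number of remaining $B$ having a divisor of degree $k$ is at most
$$2^{1.4\log k}\sum_{\deg B_1=k}2^{-\omega(B_1)}\sum_{\deg B_2=N-k}2^{-\omega(B_2)}\ll q^Nk^{1.4\log2-1}.$$
Both exponents of $k$ are less than $-1/40$. ∎

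### 6.2. Flags

Write
$$\chi_\lambda=\chi_\mu\circ\sigma_{f_1}\circ\dots\circ\sigma_{f_j},$$
where $f_1,\dots,f_j$ are the polynomials with $|\lambda(f)|=1$. Put $w=\|\mu\|$ and $B=f_1\cdots f_j$. By (1),
$$\mathbb Ej\ll\log n,\qquad\mathbb Ew\le2\sum_{i\ge1}q^i\sum_{a\ge2}a\,\pi(a)q^{-ia}\ll1.\tag{11}$$
Also, summing over all possible $\mu$,
$$\sum_\mu q^{-\|\mu\|}\le\prod_f\Big(1+\sum_{a\ge2}\pi(a)q^{-an_f}\Big)\ll1.\tag{12}$$

By (G2), $\chi_\lambda(g)$ is a sum over $g$-stable flags with successive quotients of dimensions $w,n_{f_1},\dots,n_{f_j}$. If $g$ induces $g_0,\dots,g_j$ on these quotients, the flag contributes
$$\chi_\mu(g_0)\prod_{i=1}^j\sigma_{f_i}(g_i).\tag{13}$$

**Proof of (a).** We may assume that $s=s(g)$ is large. By (11), we may discard the characters with $w>s^{1/160}$. By (12), it then suffices to show that for each remaining $\mu$, only $O(q^{n-w}s^{-1/160})$ choices of $B$ give $\chi_\lambda(g)\ne0$.

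For such a $B$, (G3) provides a flag for which $g_1,\dots,g_j$ are all primary. Let $n'$ be the largest dimension of a primary component of $g$.

*Case 1: $n-n'\ge\sqrt s$.* Some sum of primary components has dimension $k_0$ with $\min(k_0,n-k_0)\ge\sqrt s/3$. Indeed, take the largest component if $n'\ge n/3$. Otherwise add components until the dimension first reaches $n/3$.

The $g_i$ with $i\ge1$ belonging to these components give a divisor of $B$ whose degree lies in $[k_0-w,k_0]$. This divisor and its cofactor both have degree at least $\sqrt s/4$. By Lemma 9(i), the number of such $B$ is
$$\ll(w+1)q^{n-w}s^{-1/80}\ll q^{n-w}s^{-1/160}.$$

*Case 2: $n-n'<\sqrt s$.* By the definition of $s$, the largest component belongs to an irreducible polynomial of degree $t\ge2$. Every $g_i$ with $n_{f_i}>\sqrt s$ must belong to this component, so $t\mid n_{f_i}$. Since $n-w\ge s/2$, Lemma 9(ii) bounds the number of such $B$ by $O(q^{n-w}s^{-1/4})$. ∎

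**Proof of (b).** Let $K\le d$ be the order of $q$ modulo $d$, and choose $z$ with $\dim\ker(g-z)=r(g)$. For every stable flag,
$$r(g)\le\sum_{i=0}^j\dim\ker(g_i-z).$$
Suppose $r(g)>w+Kj$. Then for every flag, some $g_i$ with $i\ge1$ has a $z$-eigenspace of dimension greater than $K$. By (G3), $\sigma_{f_i}(g_i)$ is divisible by $\phi_K$, and hence by $d$. So every term (13) is divisible by $d$. By (11) and Markov's inequality,
$$\mathbb P(d\nmid\chi(g))\le\mathbb P\big(w+Kj\ge r(g)\big)\ll\frac{d\log n}{r(g)}.\qquad∎$$

**Proof of (c).** By (a) and (b), an exceptional class has $s(g)=O(1)$ and $r(g)=O(\log n)$. It is determined by an eigenvalue $z\in\mathbb F_q^\times$, a class of bounded dimension, and the sizes of $O(\log n)$ Jordan blocks for $z$. There are $\exp(O(\log^2n))$ possibilities. ∎

**Proof of (d).** Sufficiency follows from (a). Conversely, suppose that $s(g_n)$ has a constant value $s$ along a subsequence. Multiplying $g_n$ by a scalar multiplies each $\chi(g_n)$ by a root of unity. So we may assume that the eigenvalue $1$ has multiplicity $n-s$.

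Let $g'$ be the semisimple part of $g_n$. Then $\chi(g_n)\equiv\chi(g')$ modulo any prime ideal above $p$.

Take $\chi=1_{G_s}\circ\theta$, where $\theta\in\operatorname{Irr}(G_{n-s})$ is $(s+1)$-rough. A primary subquotient of $g'$ of dimension greater than $s$ has eigenvalue $1$. So by (G3), the only subspace $W$ that contributes to formula (G2) for $\chi(g')$ is the image of $g'-1$. Hence $\chi(g')=\theta(1)$.

This degree is the index of a parabolic subgroup times a product of factors $\phi_{n_f-1}$, so it is prime to $p$. Thus $p\nmid\chi(g_n)$. By Lemma 5, these characters form a proportion of $\operatorname{Irr}(G_n)$ bounded away from zero. So $\mathbb P(d\mid\chi(g_n))\not\to1$. ∎
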